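# BPS Sectors of the M2-Brane Superalgebra from Bagger-Lambert Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

The supercharges of the Bagger-Lambert theory are known to close on the centrally extended M2-brane superalgebra. We determine which of the supersymmetry fractions allowed by this algebra are realized by classical solutions, for every finite-dimensional 3-algebra with positive metric and without any symmetry ansatz. In the SO(4) theory the possible numbers of unbroken supersymmetries are exactly 0, 1, 2, 3, 4, 8 and 16. The half-BPS sectors are labelled by two points of the closed hyperbolic plane. Besides waves, vortices and Basu-Harvey funnels, they contain funnels that carry both central charges, and we find all of these. We also prove a sharp energy bound that does not follow from the superalgebra and can exceed the BPS bound by a factor 3/2.

## 1. Introduction and Discussion

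A brane that meets another brane appears on the worldvolume of the latter as a soliton [1], and its charge appears in the worldvolume superalgebra. For M2-branes this algebra is [2]

$$\{Q^p_{\hat\alpha},Q^q_{\hat\beta}\}=-2P_\mu(\gamma^\mu\gamma^0)_{\hat\alpha\hat\beta}\delta^{pq}+Z^{[pq]}\varepsilon_{\hat\alpha\hat\beta}+Z^{(pq)}_\mu(\gamma^\mu\gamma^0)_{\hat\alpha\hat\beta}. \tag{1.1}$$

Passerini [3] derived (1.1) from the Bagger-Lambert theory [4,5]. He showed that vortices and Basu-Harvey funnels [6] saturate the BPS bounds of the 0-form and the 1-form charge respectively. The computation was extended to non-normalizable fields in [7], and to the $\mathcal N=6$ and Nambu-Poisson models in [8].

A field theory need not populate every BPS sector of its algebra. The standard example is the absence of 3/4-BPS states in the Wess-Zumino model [9]. For the Bagger-Lambert theory, the most systematic analysis we know is that of Jeon et al. [10,11]. They list BPS equations with up to twelve supersymmetries, for canonical projectors invariant under SO(1,2), SO(2) or SO(1,1), and leave the general projector aside. The half-BPS classification of [12] for the $\mathcal N=6$ theory assumes that the projector factorizes into a Lorentz part and an R-symmetry part.

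Here we make no assumption on the projector. Every finite-dimensional 3-algebra with positive metric is an orthogonal sum

$$\mathcal A=\mathbb R^n\oplus\mathcal A_4^{\oplus m}, \tag{1.2}$$

where $\mathbb R^n$ is abelian and $\mathcal A_4$ has $f^{abcd}\propto\varepsilon^{abcd}$ [13]. We consider smooth bosonic fields on a connected open region of the worldvolume. Let $K$ be the space of unbroken Poincaré supersymmetries and $N=\dim K$. We prove three results.

**(I)** For $\mathcal A\neq0$, the values of $N$ attained by solutions are exactly the following.

| $m$ | $N$ |
|---|---|
| 0 | 0, 2, 4, 8, 16 |
| 1 | 0, 1, 2, 3, 4, 8, 16 |
| 2 | 0, 1, 2, 3, 4, 6, 8, 16 |
| $\ge3$ | 0, 1, 2, 3, 4, 5, 6, 8, 16 |

Thus in the SO(4) theory every non-vacuum solution of the equations of [10] with five, six or seven supersymmetries is half-BPS. This applies, for example, to the $(3,3)$ solution of [14].

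**(II)** Up to Lorentz and SO(8) transformations, the half-BPS sectors are the wave, the vortex, the Basu-Harvey funnel, a *null funnel*, and a one-parameter family of *dyonic funnels* with

$$(\cos\theta\,\gamma^2e_{3456}+\sin\theta\,\gamma^0e_{34})\,\epsilon=-\epsilon,\qquad 0<\theta<\pi/2 . \tag{1.3}$$

Here $e_I$ are the SO(8) gamma matrices. Every Basu-Harvey solution has an explicit null deformation and explicit dyonic deformations. For $\mathcal A_4$ these are, locally, all the solutions in those sectors.

**(III)** Write the right-hand side of (1.1) as $2\mathcal E+\mathsf Z$, where $\mathcal E$ is the energy. Let $z_{\min}$ and $z_{\max}$ be the extreme eigenvalues of $\mathsf Z$. Then, in every spatial region,

$$\mathcal E\ \ge\ \max\left(-\tfrac12z_{\min},\ \tfrac14z_{\max}\right). \tag{1.4}$$

The first entry is the BPS bound. The second does not follow from (1.1), and its coefficient is optimal.

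The projector (1.3) does not factorize and has none of the invariances assumed in [10]. It interpolates between the two half-BPS conditions studied in [3]. The dyonic funnels solve the undeformed theory, unlike the tilted funnels of [15], for which the Basu-Harvey equation is modified by a background $C$-field. Null gauge fields similar to that of the null funnel appear in [14], in quarter-BPS solutions of the mass-deformed theory.

All our statements are classical. We do not classify the spaces $K$ with $N\le4$, and we do not solve the non-abelian vortex equations, for which see [11].

Section 2 writes the superalgebra as a sum of squares of simple matrices. Section 3 uses this form to prove (III) and the restrictions in (I) and (II). Section 4 constructs the solutions. Appendix A fixes the notation, Appendix B proves two algebraic lemmas, and Appendix C checks the field equations and computes the charges of the funnels.

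## 2. The Bagger-Lambert Theory

### 2.1. The Field Equations

We use the conventions of [3,4]. The summands of (1.2) decouple, and by rescaling the fields we set $f^{abcd}=\varepsilon^{abcd}$ in each $\mathcal A_4$. Define

$$\langle Y,Z\rangle=[Y,Z,\,\cdot\,],\qquad j_\mu=\langle X^I,D_\mu X^I\rangle .$$

The bosonic field equations are

$$D^2X^I+\tfrac12[X^J,X^K,[X^J,X^K,X^I]]=0,\qquad [D_\mu,D_\nu]+\varepsilon_{\mu\nu\rho}\,j^\rho=0 . \tag{2.1}$$

In terms of $D_\pm=D_1\pm D_0$, the second equation reads

$$[D_2,D_\pm]=\mp j_\pm,\qquad [D_+,D_-]=-2j_2 . \tag{2.2}$$

The fermion variation is

$$\delta\Psi=D_\mu X^I\Gamma^\mu\Gamma^I\epsilon-\tfrac16[X^I,X^J,X^K]\Gamma^{IJK}\epsilon . \tag{2.3}$$

We will use one identity from [4]. Call the left-hand sides of (2.1) $\mathsf E^I$ and $\mathsf E_{\mu\nu}$. The variation of the fermion equation at $\Psi=0$ is

$$\Gamma^\mu D_\mu\delta\Psi+\tfrac12\Gamma_{IJ}[X^I,X^J,\delta\Psi]=\left(\mathsf E^I+\tfrac12\mathsf E_{\mu\nu}X^I\,\Gamma^{\mu\nu}\right)\Gamma^I\epsilon . \tag{2.4}$$

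Hence a configuration with $N\geq1$ that obeys (2.2) also obeys the scalar equation.

### 2.2. Supercharges

Write $\epsilon=(\epsilon_1,\epsilon_2)\in\mathbb R^2\otimes S$, where $S\cong\mathbb R^8$ is the chiral spinor space of SO(8). For each generator of an orthonormal basis adapted to (1.2), define the Clifford algebra elements

$$X_a=X^I_ae_I,\qquad v_{\mu a}=(D_\mu X^I)_a\,e_I,\qquad w_a=\tfrac16[X^I,X^J,X^K]_a\,e_{IJK}.$$

Then $\delta\Psi_a=M_a\epsilon$. Dropping the index $a$ and setting $v_\pm=v_1\pm v_0$,

$$M=\gamma^\mu v_\mu-w=\begin{pmatrix}v_2-w&v_+\\ v_-&-v_2-w\end{pmatrix}. \tag{2.5}$$

The space $K$ is the common kernel of all the $M_a(\sigma)$.

The property we exploit is that **each $w_a$ is a simple 3-vector**, that is, a product of three orthogonal vectors. It vanishes on the abelian summand, while on $\mathcal A_4$ we have $w_4=X_1\wedge X_2\wedge X_3$, and so on. We call a matrix (2.5) with simple $w$ *elementary*.

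The supercharge density of [3] is $J^0=\Gamma^0M_a^T\Psi_a$. The matrix (1.1) is therefore orthogonally conjugate to the spatial integral of

$$\mathcal Q=\sum_aM_a^TM_a=2\mathcal H-2\mathcal P_i\gamma^0\gamma^i+\gamma^0\mathcal Z+\gamma^i\mathcal Z_i . \tag{2.6}$$

Multiplying out, with a sum over $a$ understood, gives

$$2\mathcal H=\sum_\mu|v_\mu|^2+|w|^2,\qquad \mathcal P_i=v_0\cdot v_i,\qquad \mathcal Z=\{w,v_0\}-[v_1,v_2],\qquad \mathcal Z_i=[w,v_i]. \tag{2.7}$$

With the Gauss law, the last two expressions become the central charge densities of [3]:

$$\mathcal Z=-\varepsilon^{ij}\partial_i\mathrm{Tr}(X^I,D_jX^J)\,e_{IJ},\qquad \mathcal Z_i=\tfrac1{12}\partial_i\mathrm{Tr}([X^I,X^J,X^K],X^L)\,e_{IJKL}.$$

A configuration has $N=16$ exactly when $\mathcal H\equiv0$, and we then call it a vacuum.

## 3. Central Charges and Unbroken Supersymmetry

### 3.1. A Second Bound

Clifford multiplication by a vector or a simple 3-vector rescales all spinor lengths by its norm. The Cauchy-Schwarz inequality, applied to each row of $\gamma^\mu v_\mu$, gives

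$$|\gamma^\mu v_\mu\epsilon|^2\le\left(2|v_2|^2+|v_+|^2+|v_-|^2\right)|\epsilon|^2=2|v|^2|\epsilon|^2,$$

where $|v|^2=\sum_\mu|v_\mu|^2$. Therefore

$$|M\epsilon|^2\le\left(\sqrt2\,|v|+|w|\right)^2|\epsilon|^2\le3\left(|v|^2+|w|^2\right)|\epsilon|^2 .$$

Summing over $a$, we obtain

$$0\le\mathcal Q\le6\mathcal H , \tag{3.1}$$

and (1.4) follows by integration.

To see that the constant is optimal, take the $\mathcal A_4$ initial data

$$X_1=e_3,\quad X_2=e_4,\quad X_3=e_5,\quad X_4=\sigma^1e_6+\sigma^2e_7,$$

with $D_0X=0$ and vanishing gauge field. They satisfy the Gauss law. At the origin only $M_4$ is nonzero, and

$$M_4=-e_{345}(1+\Sigma_1+\Sigma_2),\qquad \Sigma_1=\gamma^1e_{3456},\qquad \Sigma_2=\gamma^2e_{3457}.$$

The $\Sigma_i$ are commuting symmetric involutions, so

$$\mathcal Q=3+2(\Sigma_1+\Sigma_2+\Sigma_1\Sigma_2),\qquad \Sigma_1\Sigma_2=-\gamma^0e_{67}. \tag{3.2}$$

The traceless part describes two M5 charges and one M2 charge of equal size. Its eigenvalues are $6$, with multiplicity four, and $-2$, with multiplicity twelve.

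For these charges the algebra requires only $\mathcal H\ge1$, where a 3/4-BPS state would sit. The theory requires $\mathcal H\ge3/2$, and (3.2) attains this value. Integrating over a shrinking disc shows that the coefficient $1/4$ in (1.4) cannot be increased. This proves (III).

### 3.2. Half-BPS Subspaces

Let $U\subset\mathbb R^8$ be a 4-plane with an orthonormal frame, which we label $e_3,\dots,e_6$. Put $E=e_{3456}$, and let $S_\pm$ be the two four-dimensional eigenspaces of $E$ in $S$. We let complex numbers act on $S$ through $i=e_{34}$. For $\tau_\pm$ in the closed upper half-plane, define

$$K(\tau_+,\tau_-)=K_+\oplus K_-,\qquad K_\pm=\{(\eta,\tau_\pm\eta):\ \eta\in S_\pm\}. \tag{3.3}$$

The value $\tau=\infty$ is allowed and stands for the spinors $(0,\eta)$.

The Lorentz group $SL(2,\mathbb R)$ acts on $\tau_+$ and $\tau_-$ by the same Möbius transformation. The SO(8) rotation that reverses $e_6$ and $e_7$ exchanges them. The following two statements are proved in Appendix B.

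**Lemma 1.** *Let $M\ne0$ be elementary with $\dim\ker M\ge5$. Then the $v_\mu$ and the 3-plane of $w$ lie in a 4-plane $U$, and $\ker M=K(\tau_+,\tau_-)$ for a suitable frame of $U$. If $w=0$, it suffices to assume $\ker M\neq0$, and then $\tau_+=\tau_-$.*

**Lemma 2.** *Let $K_1,K_2$ be spaces of the form (3.3), built on 4-planes $U_1,U_2$, with $\dim(K_1\cap K_2)\ge5$. Then:*

*(a) They have the same unordered pair $\{\tau_+,\tau_-\}$, and $\dim(K_1\cap K_2)$ is 6 or 8.*

*(b) If $\tau_+=\tau_-$, or if $\dim(U_1\cap U_2)\ge2$, then $K_1=K_2$.*

*(c) If $\tau_+\ne\tau_-$ and $K_1=K_2$, then $U_2$ is $U_1$ or $U_1^\perp$.*

By Lemma 1, a non-vacuum configuration has $N\le8$, and when $N=8$ its space $K$ is of the form (3.3). By Lemma 2(a), the inequivalent such spaces correspond to the $SL(2,\mathbb R)$ orbits of unordered pairs of points:

| position of $\tau_+,\tau_-$ | sector |
|---|---|
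| equal, on the boundary | wave |
| equal, in the interior | vortex |
| distinct, both on the boundary | Basu-Harvey funnel |
| one on the boundary, one in the interior | null funnel |
| distinct, both in the interior | dyonic funnel |

Only the last line has a continuous invariant, the hyperbolic distance.

When $\tau_+\neq\tau_-$ we move the geodesic through the two points to the imaginary axis:

$$\tau_-=i\alpha,\qquad\tau_+=i/\beta,\qquad \alpha,\beta\ge0,\qquad\kappa\equiv\alpha\beta<1 . \tag{3.4}$$

The space (3.3) is then spanned by $(\eta_-,\alpha e_{34}\eta_-)$ and $(-\beta e_{34}\eta_+,\eta_+)$, with $\eta_\pm\in S_\pm$.

We now find the elementary matrices with data in $U$ that annihilate it. Write $w=Ec=-cE$ with $c\in U$. Let $R_{34}$ be the linear map $e_3\mapsto e_4$, $e_4\mapsto-e_3$, $e_{5},e_6\mapsto0$, and define $R_{56}$ in the same way. For $x\in U$,

$$x\,e_{34}\,\eta_\mp=\big((R_{34}\pm R_{56})x\big)\,\eta_\mp . \tag{3.5}$$

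Inserting the spanning spinors in (2.5), we get four vector equations:

$$v_-=\alpha(R_{34}+R_{56})(v_2+c),\qquad v_+=\beta(R_{34}-R_{56})(v_2+c),$$

$$v_2-c=-\alpha(R_{34}+R_{56})v_+=-\beta(R_{34}-R_{56})v_- .$$

The last two coincide once the first two are used. Split $c=c'+c''$ along the 34- and 56-planes, and set $\lambda=(1-\kappa)/(1+\kappa)$. The solution is

$$v_2=\frac{c'}{\lambda}+\lambda c'',\qquad v_+=2\beta\left(\frac{R_{34}c}{1-\kappa}-\frac{R_{56}c}{1+\kappa}\right),\qquad v_-=2\alpha\left(\frac{R_{34}c}{1-\kappa}+\frac{R_{56}c}{1+\kappa}\right). \tag{3.6}$$

### 3.3. Supersymmetry Enhancement

Consider a non-vacuum configuration with $N\ge5$. The field equations are not needed in this subsection.

Every nonzero $M_a(\sigma)$ has a kernel of the form (3.3), and all these kernels share one pair $\{\tau_+,\tau_-\}$. If $\tau_+=\tau_-$, they coincide by Lemma 2(b), so $N=8$.

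Suppose instead that $\tau_+\ne\tau_-$, and use the Lorentz frame (3.4). Each nonzero $M_a(\sigma)$ satisfies (3.6) in its own 4-plane. Hence, in any gauge,

$$|v_{\mu a}|\le\mathrm{const}\cdot|w_a| , \tag{3.7}$$

with a constant that depends only on $\alpha$ and $\beta$. In particular the abelian fields are constant.

We claim that on each $\mathcal A_4$ summand, either the fields are in a vacuum, or all nonzero $M_a(\sigma)$ have the same kernel and the same 4-plane, and this plane contains all the $X_a(\sigma)$. The proof has three steps.

*The potential has no zeros.* The potential of the summand is $V=\frac12\sum_a|w_a|^2$. Since $D_\mu w$ is quadratic in $X$ and linear in $D_\mu X$, (3.7) gives

$$|\partial_\mu V|\le\mathrm{const}\cdot\mathrm{Tr}(X^I,X^I)\,V .$$

By Gronwall's inequality along paths, $V$ vanishes everywhere or nowhere. In the first case (3.7) shows that the summand is in a vacuum. We assume the second case.

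*The kernels agree at each point.* Let $\xi_\sigma$ be the span of the four vectors $X_a(\sigma)$. As $V\neq0$, it has dimension 3 or 4, and it is spanned by the 3-planes of the nonzero $w_a(\sigma)$. Any two of these 3-planes share at least a 2-plane. By Lemma 2(b) and (c), all nonzero $M_a(\sigma)$ have one kernel $K_\sigma$ and one 4-plane $U_\sigma\supset\xi_\sigma$. Locally $K_\sigma$ is the kernel of a smooth matrix of constant rank, so it depends smoothly on $\sigma$.

*The kernel does not depend on the point.* We work on the open dense set where $\dim\xi_\sigma$ is locally constant. Note that $\partial_\mu X_a-v_{\mu a}$ always lies in $\xi_\sigma$.

- If $\dim\xi_\sigma=4$, then $v_{\mu a}\in U_\sigma=\xi_\sigma$.
- If $\dim\xi_\sigma=3$, choose a smooth local gauge with $X_4=0$. Then $w_1=w_2=w_3=0$, and (3.7) gives $v_{\mu a}=0$ for $a=1,2,3$.

In both cases all the $\partial_\mu X_a$ lie in $\xi_\sigma$, so $\xi_\sigma$ is locally constant. By Lemma 2(b), so is $K_\sigma$. The derivative of the smooth map $\sigma\mapsto K_\sigma$ thus vanishes on a dense set, and $K_\sigma$ is constant.

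By Lemma 2(c), $U_\sigma$ can only take two values, $U$ and $U^\perp$. The conditions $\xi_\sigma\subset U$ and $\xi_\sigma\subset U^\perp$ define disjoint closed sets, so by connectedness only one occurs. This proves the claim.

It follows that $K$ is an intersection of at most $m$ spaces (3.3). Two distinct ones meet in dimension 6 by Lemma 2(a). So $N=7$ is impossible, $N=6$ requires $m\ge2$, and $N=5$ requires $m\ge3$.

It remains to exclude odd $N$ for $m=0$. If $K\ne0$, Lemma 1 shows that each nonzero $M_a(\sigma)$ has a kernel of type $K(\tau,\tau)$. The point $\tau$ is common to all of them, since it is determined by any nonzero $\epsilon\in K$ through (B.2). If $\tau$ is on the boundary, the kernels coincide. Otherwise we take $\tau=i$. Every kernel is then invariant under the complex structure $\gamma^0$, so $N$ is even.

This establishes all the restrictions in (I) and (II).

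## 4. Solitons of the Bagger-Lambert Theory

### 4.1. Waves and Vortices

If all the scalars are proportional to one generator and the gauge field vanishes, (2.1) reduces to the wave equation. The field $X^3=\sigma^1$ has $N=0$. A non-constant $X^3(\sigma^0+\sigma^1)$ preserves the spinors with $\epsilon_2=0$, which is the wave sector.

Next let $z=\sigma^1+i\sigma^2$ and take

$$X^{2l+1}-iX^{2l+2}=z^{l+1},\qquad l=1,\dots,k,\qquad k\le3 .$$

The matrix $M$ is real-linear in the $z$-derivative of this map, and the values of the derivative span $\mathbb C^k$ over $\mathbb R$. So $K$ is defined by the $k$ independent commuting conditions $\gamma^0e_{2l+1}e_{2l+2}\,\epsilon=-\epsilon$. This gives $N=8,4,2$, and the case $k=1$ is the vortex sector.

### 4.2. Deformed Basu-Harvey Solitons

We switch on only $X^A$, $A=3,\dots,6$, and define $C^A$ and $x_{AB}$ by

$$[X^B,X^C,X^D]=\varepsilon^{BCDA}C^A,\qquad x_{AB}=\langle X^A,X^B\rangle .$$

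Then $c=C^Ae_A$, and

$$x_{56}X=-R_{34}C,\qquad x_{34}X=-R_{56}C. \tag{4.1}$$

The BPS equations (3.6) become

$$D_2X^{3,4}=\lambda^{-1}C^{3,4},\qquad D_2X^{5,6}=\lambda\,C^{5,6},\qquad D_\pm X^A=B_\pm X^A, \tag{4.2}$$

where

$$B_+=2\beta\left(\frac{x_{34}}{1+\kappa}-\frac{x_{56}}{1-\kappa}\right),\qquad B_-=-2\alpha\left(\frac{x_{34}}{1+\kappa}+\frac{x_{56}}{1-\kappa}\right). \tag{4.3}$$

Appendix C shows that, given (4.2), the gauge field equations (2.2) hold if and only if the connection

$$\hat D_\pm=D_\pm-B_\pm,\qquad \hat D_2=D_2$$

is flat. Locally we may then choose the gauge $\hat D_\mu=\partial_\mu$, in which the scalars depend only on $\sigma^2$. A rescaling removes $\lambda$ from (4.2). The general local solution is therefore

$$X^{3,4}=\lambda^{-1/2}\,Y^{3,4},\qquad X^{5,6}=\lambda^{1/2}\,Y^{5,6},\qquad D_\pm=\partial_\pm+B_\pm,\qquad D_2=\partial_2, \tag{4.4}$$

where $Y(\sigma^2)$ is any solution of the Basu-Harvey equation

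$$\partial_2Y^A=\tfrac16\varepsilon^{BCDA}[Y^B,Y^C,Y^D]. \tag{4.5}$$

The scalar field equation follows from (2.4).

For $\mathcal A_4$, section 3.3 shows that the restriction to four scalars is automatic. So (4.4) gives, up to symmetries, every half-BPS solution with $\tau_+\ne\tau_-$. This completes the proof of (II).

For $\mathcal A_4$ these solutions are explicit. Regarded as a $4\times4$ matrix, $Y$ obeys $\partial_2Y=\operatorname{cof}Y$. This flow commutes with $SO(4)\times SO(4)$ and preserves diagonal matrices. A singular value decomposition at one point reduces it to

$$\partial_2y_A=\prod_{B\ne A}y_B .$$

The differences $y_A^2-y_B^2$ are constant, so the $y_A^2$ are elliptic functions or their degenerations, as is known for the Basu-Harvey equation [16]. The simplest solution is

$$Y^A=y\,T^{A-2},\qquad y=(-2\sigma^2)^{-1/2},\qquad \sigma^2<0. \tag{4.6}$$

*Dyonic funnels.* If $\kappa>0$, a boost sets $\alpha=\beta=\tan(\theta/2)$, so that $\lambda=\cos\theta$. The deformation of (4.6) is

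$$X^{3,4}=\frac{y\,T^{1,2}}{\sqrt{\cos\theta}},\qquad X^{5,6}=y\sqrt{\cos\theta}\;T^{3,4},$$

$$D_0=\partial_0+y^2\tan\theta\,\langle T^1,T^2\rangle,\qquad D_1=\partial_1-y^2\sin\theta\,\langle T^3,T^4\rangle . \tag{4.7}$$

For any seed $Y$, Appendix C gives

$$\mathcal Q=2\mathcal H\left(1+\cos\theta\,\gamma^2e_{3456}+\sin\theta\,\gamma^0e_{34}\right), \tag{4.8}$$

whose kernel is (1.3). Both central charges are excited. In any region their sizes are $z_{M5}=\mathcal E\cos\theta$ and $z_{M2}=\mathcal E\sin\theta$, so the saturated bound is

$$\mathcal E=\sqrt{z_{M5}^2+z_{M2}^2}\,.$$

This is the energy formula of the non-threshold M2-M5 bound state [17]. We accordingly interpret the solution as membranes ending on an M5-brane in which other membranes are dissolved:

| | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| M2 | X | X | X | | | | |
| M5 | X | X | | X | X | X | X |
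| dissolved M2 | X | | | X | X | | |

*Null funnels.* If $\beta=0<\alpha$, the scalars are undeformed and the only gauge field is $B_-=-2\alpha(x_{34}+x_{56})$. Now

$$\mathcal Q=4V\left(1+\alpha^2+\alpha^2\gamma^2+\gamma^2e_{3456}+\alpha\,\gamma^0(e_{34}+e_{56})\right). \tag{4.9}$$

Besides its M5 charge, this funnel carries momentum and two equal M2 charges.

### 4.3. Solitons with Less Supersymmetry

To obtain $N=1$ and $N=3$ in the $\mathcal A_4$ theory, we let the 4-plane of (4.6) rotate along a null direction. Choose a nonzero bivector $\Omega\in U\wedge U^\perp$, set the gauge field to zero, and take

$$X_a=y(\sigma^2)\,g\,e_{a+2}\,g^{-1},\qquad g=\exp\big((\sigma^0+\sigma^1)\Omega\big). \tag{4.10}$$

Since $[\Omega,U]\subset U^\perp$, the matrices $X_a\cdot\partial_\mu X_b$ are symmetric in $a,b$. Hence $j_\mu=0$ and (2.2) holds. The scalar equation holds because $\partial_-X=0$ and, at fixed $\sigma^0+\sigma^1$, the field is an SO(8) rotation of (4.6).

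With $E_g=gEg^{-1}$, the two rows of $M_a\epsilon=0$ are

$$y^3\,ge_{a+2}g^{-1}(1+E_g)\epsilon_1+2y\,g[\Omega,e_{a+2}]g^{-1}\epsilon_2=0,\qquad (1-E_g)\epsilon_2=0 .$$

The coefficients of $y$ and $y^3$ must vanish separately. Some $[\Omega,e_{a+2}]$ is a nonzero vector, so $\epsilon_2=0$. The remaining condition is $g^{-1}\epsilon_1\in S_-$ for all $\sigma^0+\sigma^1$. As $\Omega$ anticommutes with $E$, this means

$$K\cong\ker(\Omega:S_-\to S_+).$$

Bivectors act faithfully on $S$ by antisymmetric matrices. The map $U\wedge U^\perp\to\mathrm{Hom}(S_-,S_+)$ is therefore injective, and it is onto because both spaces have dimension 16. Choosing $\Omega|_{S_-}$ of rank 3 or 1 gives $N=1$ or $N=3$.

For $N=6$ and $N=5$ we place rotated copies of (4.6) in different $\mathcal A_4$ summands. A copy rotated by $h\in Spin(8)$ preserves the spinors with $\epsilon_1\in hS_-$ and $\epsilon_2\in hS_+$. By triality, $h$ can act on $S$ as any rotation.

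Choose orthonormal bases $s^\pm_1,\dots,s^\pm_4$ of $S_\pm$. Combine the unrotated funnel with one rotated by $\pi/4$ in the $(s_1^-,s_1^+)$ plane. The pair preserves $3+3=6$ supersymmetries, the number known for two M5-branes at angles [18]. A third funnel, rotated by $\pi/4$ in the $(s_1^-,s_2^+)$ plane, leaves $3+2=5$.

Setting the fields of unused summands to zero, we have realized every entry of the table in (I).

## Appendix A. Notation

The indices run over $\mu=0,1,2$, $i=1,2$ and $I=3,\dots,10$. The signature is $(-++)$, and $\varepsilon_{012}=\varepsilon^{12}=\varepsilon^{3456}=1$. We decompose $\Gamma^\mu=\gamma^\mu\otimes\bar\gamma_9$ and $\Gamma^I=1\otimes e_I$, with

$$\gamma^0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\gamma^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\gamma^2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

The $e_I$ are real symmetric $16\times16$ matrices with $\{e_I,e_J\}=2\delta_{IJ}$, and we identify them with an orthonormal basis of $\mathbb R^8$. Their antisymmetrized products are $e_{IJ\cdots}$. Transposition reverses the order of a Clifford product. The space $S$ is the $-1$ eigenspace of $\bar\gamma_9=e_3\cdots e_{10}$.

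Let $\Pi_\pm=\frac12(1\pm E)$. The even Clifford algebra of the 4-plane $U$ is $\mathbb H\Pi_+\oplus\mathbb H\Pi_-$, and $Spin(U)$ consists of the pairs of unit quaternions.

## Appendix B. Kernels of Elementary Matrices

**Proof of Lemma 1.** If all the $v_\mu$ vanish, then $M=-w$ is invertible. So some $v_\mu$ is nonzero, and after a spatial rotation $v_+\ne0$. Put $u=v_+^{-1}$, which is a vector. The equation $M\epsilon=0$ becomes

$$\epsilon_2=\Theta\epsilon_1,\qquad L\epsilon_1=0,$$

where $\Theta=u(w-v_2)$ and

$$L=v_--(v_2+w)\Theta=v_-+v_2uv_2-wuw+(wuv_2-v_2uw). \tag{B.1}$$

The first three terms on the right are vectors; for $wuw$ this uses the simplicity of $w$. The bracket is the sum of $wuv_2$ and its transpose, so it has only degrees 1 and 5. Thus $L=x+\phi$, where $x$ is a vector and $\phi=2\,w\wedge u\wedge v_2$ is a simple 5-vector.

Suppose $\phi\ne0$. Choose unit vectors $n_1,n_2$ orthogonal to $x$, with $n_1$ in the 5-plane of $\phi$ and $n_2$ orthogonal to that plane. Then $n_1n_2$ commutes with $x$ and anticommutes with $\phi$. It therefore maps $\ker(x+\phi)$ isomorphically onto $\ker(x-\phi)$. These two subspaces of $S$ meet only in zero, because $\phi$ is invertible. Hence $\dim\ker M\le4$, contrary to the assumption.

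So $\phi=0$, which is automatic when $w=0$. Then $L$ is a vector with a nonzero kernel, and so $L=0$.

Since $\phi=0$, there is a 4-plane $U$ containing $v_+$, $v_2$ and the 3-plane of $w$. Since $L=0$, it also contains $v_-$. The kernel of $M$ is the graph of $\Theta$, which lies in the even Clifford algebra of $U$.

Every quaternion is conjugate to a complex number with non-negative imaginary part. A change of frame in $U$ therefore gives $\Theta=\tau_+\Pi_++\tau_-\Pi_-$, which is (3.3). Undoing the spatial rotation preserves this form.

If $w=0$, then $\Theta=-uv_2$ is a scalar plus a simple bivector, so $\tau_+=\tau_-$. ∎

**Proof of Lemma 2.** Let $G(\epsilon)$ be the $2\times2$ Gram matrix of $\epsilon_1,\epsilon_2$, which is $Spin(8)$ invariant. In a Lorentz frame where all the $\tau$'s are finite, the element of (3.3) with components $\eta_\pm$ has

$$G(\epsilon)=|\eta_+|^2G_{\tau_+}+|\eta_-|^2G_{\tau_-},\qquad G_\tau=\begin{pmatrix}1&\mathrm{Re}\,\tau\\ \mathrm{Re}\,\tau&|\tau|^2\end{pmatrix}. \tag{B.2}$$

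Distinct $\tau$ give non-proportional $G_\tau$. The image of (3.3) under $G$ is thus a convex cone whose edges determine $\{\tau_+,\tau_-\}$.

A subspace of dimension at least five in (3.3) meets both $K_+$ and $K_-$ nontrivially. Applying this to $K_1\cap K_2$, we see that each of the cones $G(K_1)$, $G(K_2)$ contains the edges of the other. The two pairs of points therefore agree.

Now use a Lorentz transformation to put both points on the unit semicircle. Then $K_1$ and $K_2$ are the graphs of elements $\Theta_1\in Spin(U_1)$ and $\Theta_2\in Spin(U_2)$. Their intersection is isomorphic to the fixed space of $h=\Theta_1^{-1}\Theta_2$ in $S$. As $h$ acts as an element of $SO(S)$, this space has even codimension. This proves (a).

If $\dim(U_1\cap U_2)\ge2$, then $\dim(U_1+U_2)\le6$. If $\tau_+=\tau_-$, each $\Theta$ lies in the spin group of a 2-plane. In both cases $h$ lies in the spin group of a 6-plane, which acts on $S$ as $SU(4)$ acts on $\mathbb C^4$. The fixed space is complex, so it has complex dimension at least three. Since $\det h=1$, we get $h=1$ on $S$. This proves (b).

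If $\tau_+\ne\tau_-$, then $K_\pm$ are the preimages of the two edges. So the space (3.3) determines $S_\pm$, and hence $E|_S$ up to sign. The bivectors that commute with $E$ on $S$ form $\Lambda^2U\oplus\Lambda^2U^\perp$. The only 4-planes invariant under this algebra are $U$ and $U^\perp$. This proves (c). ∎

## Appendix C. Gauge Fields and Charges of the Funnels

We first check the statement about (2.2). Assume (4.2), and define

$$p=\langle X^3,C^4\rangle-\langle X^4,C^3\rangle,\qquad q=\langle X^5,C^6\rangle-\langle X^6,C^5\rangle .$$

Equations (4.1)–(4.3) give $D_2x_{34}=p/\lambda$ and $D_2x_{56}=\lambda q$, together with

$$j_+=2\beta\left(\frac q{1+\kappa}-\frac p{1-\kappa}\right),\qquad j_-=-2\alpha\left(\frac q{1+\kappa}+\frac p{1-\kappa}\right).$$

It follows that

$$D_2B_\pm=\mp j_\pm . \tag{C.1}$$

By the fundamental identity, $[x_{34},x_{56}]=\langle x_{34}X^5,X^6\rangle+\langle X^5,x_{34}X^6\rangle$, and the same holds with the two pairs exchanged. Hence

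$$[x_{34},x_{56}]=-\langle X^5,C^5\rangle-\langle X^6,C^6\rangle=\langle X^3,C^3\rangle+\langle X^4,C^4\rangle .$$

So $j_2=(\lambda^{-1}-\lambda)[x_{34},x_{56}]$, and

$$[B_+,B_-]=-\frac{8\kappa}{1-\kappa^2}[x_{34},x_{56}]=-2j_2 . \tag{C.2}$$

The operators $\hat D_\pm$ annihilate the scalars, so they commute with $B_+$ and $B_-$. Using (C.1) and (C.2),

$$[D_2,D_\pm]=[\hat D_2,\hat D_\pm]\mp j_\pm,\qquad [D_+,D_-]=[\hat D_+,\hat D_-]-2j_2 .$$

Thus (2.2) is equivalent to the flatness of $\hat D$.

We now evaluate (2.7), one generator at a time. For $w=Ec$ and $v\in U$,

$$[w,v]=2(c\cdot v)E,\qquad\{w,v\}=E[c,v].$$

For the dyonic funnel, rotations in the 34- and 56-planes let us take $c=re_3+se_5$. Then (3.6) gives

$$v_0=-s\sin\theta\,e_6,\qquad v_1=r\tan\theta\,e_4,\qquad v_2=\frac r{\cos\theta}e_3+s\cos\theta\,e_5 .$$

The contribution to $\mathcal H$ is $\rho=r^2/\cos^2\theta+s^2$. We have $v_0\cdot v_i=0$, $c\cdot v_1=0$ and $c\cdot v_2=\rho\cos\theta$. Moreover

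$$E[c,v_0]=2\sin\theta\left(rs\,e_{45}+s^2e_{34}\right),\qquad [v_1,v_2]=2\sin\theta\left(rs\,e_{45}-\frac{r^2}{\cos^2\theta}e_{34}\right).$$

The difference is $2\rho\sin\theta\,e_{34}$. Summing over the generators gives (4.8).

For the null funnel, $v_2=c$ and $v_1=-v_0=\alpha Rc$, where $R=R_{34}+R_{56}$. The contributions to $\mathcal H$, $\mathcal P_1$ and $\mathcal Z_2$ are $(1+\alpha^2)|c|^2$, $-\alpha^2|c|^2$ and $2|c|^2E$, while $\mathcal P_2$ and $\mathcal Z_1$ vanish. By (3.5), the contribution to $\mathcal Z$ is

$$\alpha(1-E)[c,Rc]=4\alpha|c|^2e_{34}\Pi_-=2\alpha|c|^2(e_{34}+e_{56}).$$

Since $\sum_a|c_a|^2=2V$ and $\gamma^0\gamma^1=\gamma^2$, this gives (4.9).
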